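\documentclass{article}
\title{Thin forests and singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ssup}{ssup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{question}[1][Question]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\begin{document}
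\maketitle

\begin{abstract}
A regular cardinal $\kappa$ has the strong tree property when every thin forest of height $\kappa$ has a cofinal branch. For inaccessible $\kappa$ this is strong compactness, and Solovay showed that it implies the Singular Cardinals Hypothesis (SCH) above $\kappa$. We extend Solovay's theorem to successor cardinals under any one of three side conditions. In particular, if $\omega_2$ has the strong tree property and any $\aleph_1$ stationary subsets of $\omega_2 \cap \mathrm{cof}(\omega)$ reflect simultaneously, then SCH holds at every singular cardinal. Reflection can be replaced by an approachability assumption, or by the existence of an inner model with the $\kappa$-cover property in which $\kappa$ is inaccessible. It follows that if all regular cardinals above $\omega_1$ have the strong tree property, then all three conditions fail at every one of them.
\end{abstract}

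Jech \cite{jech73} proved that an inaccessible cardinal $\kappa$ is strongly compact exactly when every forest of height $\kappa$ has a cofinal branch. Wei{\ss} \cite{weiss} showed that this property, restricted to thin forests, can hold at $\omega_2$. It is now called the strong tree property. In the other direction, Koszmider \cite{kosz} and Eskew \cite{eskew} built forests without long branches, using coherence to keep the levels small. Here we show that a coherent construction of this kind can be driven by cardinal arithmetic.

Solovay \cite{solovay} proved that SCH holds above a strongly compact cardinal. Whether the strong tree property, or its ineffable strengthening ITP, has the same effect is a well-known question; see \cite{hs}, \cite{chmnsu}, \cite[Question 1.3]{lh} and \cite[Question 1.1]{adkisson}. Viale \cite{viale12} and Krueger \cite{krueger} obtained SCH from the stronger principle ISP. Lambie-Hanson and Stejskalov\'a \cite{lhs} obtained it from a weakening of ISP, and Lambie-Hanson \cite{lh} from a narrow system property. All of these principles apply to objects that need not be thin. The difficulty with the strong tree property is that it applies only to thin forests, and the covering matrices used in those proofs may have too many traces on small sets.

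We overcome this difficulty under any one of three side conditions. One of them concerns only the subsets of $\kappa$, and another holds after the usual forcings that turn an inaccessible $\kappa$ into a successor. There is no restriction on the singular cardinal or on the continuum function below it. We do not settle the question with no side condition at all, and Proposition~\ref{chang} shows what obstructs our method.

The argument has three parts. We first study towers of small subsets of a singular cardinal, and find conditions under which their traces on a small set stop growing. We then use towers to build thin cofinal families, passing through singular cardinals of every cofinality. Finally, we combine $\omega$ many such families into a thin forest from which any cofinal branch yields an instance of SCH.

Throughout, $\kappa \geq \omega_2$ is a regular cardinal. We use only binary forests, and we identify a function into 2 with a subset of its domain.

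\begin{definition}
A $(\kappa,X,2)$-\emph{forest} is a system $\langle F_z : z \in \mathcal{P}_\kappa(X) \rangle$ such that:
\begin{enumerate}[(1)]
\item Each $F_z$ is a nonempty collection of subsets of $z$.
\item If $z \subseteq z'$, then $F_z = \{ t \cap z : t \in F_{z'} \}$.
\end{enumerate}
It is \emph{thin} if $|F_z| < \kappa$ for all $z$. A \emph{cofinal branch} is a set $b \subseteq X$ such that $b \cap z \in F_z$ for all $z$. We say $\kappa$ has the \emph{strong tree property} if for every $X$, every thin $(\kappa,X,2)$-forest has a cofinal branch.
\end{definition}

The strong tree property is often stated with only the inclusion $\supseteq$ required in (2). That version implies ours, as does ITP, so our results apply to both.

\begin{definition}
We consider the following conditions on $\kappa$.
\begin{enumerate}
\item[(R)] \emph{Reflection.} There is a stationary $S \subseteq \kappa$ such that for any family of fewer than $\kappa$ stationary subsets of $S$, there is $\xi < \kappa$ of uncountable cofinality in which every member of the family is stationary.
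\item[(A)] \emph{Approachability.} For every singular $\tau > \kappa$ with $\cf(\tau) < \kappa$, there are a sequence $\langle a_\alpha : \alpha < \tau^+ \rangle$ and a club $E \subseteq \tau^+$ with the following property. Every $\eta \in E$ of cofinality $\kappa$ has a cofinal subset of order type $\kappa$ whose proper initial segments all belong to $\{ a_\alpha : \alpha < \eta \}$.
\item[(C)] \emph{Covering.} There is an inner model $W$ of ZFC in which $\kappa$ is strongly inaccessible, such that every set of ordinals of size $<\kappa$ is contained in a member of $W$ of size $<\kappa$.
\end{enumerate}
\end{definition}

Condition (R) holds at $\omega_2$ after the L\'evy collapse of a weakly compact cardinal \cite{baum}. It depends only on $\mathcal{P}(\kappa)$, so it is unaffected by forcing a failure of SCH without adding subsets of $\kappa$. Condition (C) holds in every $\kappa$-c.c.\ extension of a model in which $\kappa$ is inaccessible, and it survives further forcing that adds no sequences of length $<\kappa$. Note that (C) does not ask that $\kappa$ be strongly compact in $W$, that $W$ satisfy SCH, or that $W$ have the approximation property.

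Let $u(\lambda)$ denote the least size of a $\subseteq$-cofinal subset of $\mathcal{P}_\kappa(\lambda)$. Our main result is:

\begin{theorem}
\label{main}
Suppose $\kappa$ has the strong tree property and satisfies one of (R), (A), (C). Then $u(\lambda) = \lambda$ for every regular $\lambda \geq \kappa$. Consequently $\lambda^{<\kappa} = \lambda \cdot 2^{<\kappa}$ for all such $\lambda$, and $2^\mu = \mu^+$ for every singular strong limit $\mu > \kappa$.
\end{theorem}

Solovay's theorem is the case $W = V$ of (C). The proof is an induction on cardinals, for which we record some elementary counting.

\begin{lemma}
\label{count}
Let $\mu \geq \kappa$ be a cardinal, and suppose $u(\lambda) \leq \lambda^+$ for all cardinals $\lambda < \mu$.
\begin{enumerate}[(a)]
\item If $\cf(\mu) \geq \kappa$, then $u(\mu) \leq \mu$.
\item Suppose there is a family of at most $\mu^+$ subsets of $\mu$, each of size $<\mu$, such that every member of $\mathcal{P}_\kappa(\mu)$ is contained in one of them. Then $u(\mu) \leq \mu^+$.
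\end{enumerate}
\end{lemma}

\begin{proof}
If $|x| < \mu$, then $\mathcal{P}_\kappa(x)$ has a cofinal subset of size at most $|x|^+ \leq \mu$. For (a), take the union of such subsets over all ordinals $x < \mu$. For (b), take the union over the given family. $\square$
\end{proof}

We use three theorems of Shelah \cite{shelah}; proofs are also in \cite{am}. A \emph{scale} in a product of regular cardinals is a sequence that is increasing and cofinal under eventual domination.
\begin{enumerate}[(S1)]
\item If $\nu$ is an infinite cardinal, there is a sequence $\langle E_s : s < \nu^{+3},\ \cf(s) = \nu^+ \rangle$ such that each $E_s$ is a club in $s$ of order type $\nu^+$, and every club in $\nu^{+3}$ contains some $E_s$.
\item If $\mu$ is singular of cofinality $\omega$, there is an increasing $\omega$-sequence of regular cardinals, cofinal in $\mu$, whose product carries a scale of length $\mu^+$.
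\item If $\mu$ is singular of cofinality $\rho > \omega$, there is a continuous increasing sequence of cardinals $\langle \mu_i : i < \rho \rangle$, cofinal in $\mu$, such that $\prod_i \mu_i^+$ carries a scale of length $\mu^+$.
\end{enumerate}
In (S2) and (S3), we may discard an initial segment of the sequence.

\section{Towers}

The objects of this section are a variant of the covering matrices of Viale \cite{viale06}. Fix a singular cardinal $\tau$ of cofinality $\rho$, and an increasing sequence $\langle \lambda_i : i < \rho \rangle$ of regular cardinals, cofinal in $\tau$, with $\lambda_0 > \rho$.

\begin{definition}
A \emph{tower} over $\tau$ is a system $\langle X_\alpha(i) : \alpha < \tau^+,\ i < \rho \rangle$, with $X_\alpha(i) \in \mathcal{P}_{\lambda_i}(\tau)$, such that:
\begin{enumerate}[(1)]
\item If $\alpha < \beta$, then $X_\alpha(i) \subseteq X_\beta(i)$ for all large $i$.
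\item For every limit $\beta < \tau^+$, there is a club $C \subseteq \beta$ such that $\bigcup_{\alpha \in C} X_\alpha(i) \subseteq X_\beta(i)$ for all large $i$.
\end{enumerate}
\end{definition}

Towers can be built by recursion with a great deal of freedom. For $\beta < \tau^+$, fix an injection $e_\beta : \beta \to \tau$. Let $C_\beta$ be a club in $\beta$ of order type $\cf(\beta)$ if $\beta$ is a limit, and let it be empty otherwise. Put
\[ D_\beta(i) = \{ \alpha < \beta : e_\beta(\alpha) < \sup_{j<i} \lambda_j \} \cup
\begin{cases}
C_\beta & \mbox{if } |C_\beta| < \lambda_i, \\
\emptyset & \mbox{otherwise.}
\end{cases} \]
Then $|D_\beta(i)| < \lambda_i$, each $\alpha < \beta$ lies in $D_\beta(i)$ for all large $i$, and $C_\beta \subseteq D_\beta(i)$ for all large $i$. So we obtain a tower whenever we recursively choose $X_\beta(i) \in \mathcal{P}_{\lambda_i}(\tau)$ to contain
\[ \bigcup \{ X_\alpha(i) : \alpha \in D_\beta(i) \}. \]
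This union has size $<\lambda_i$ by regularity, so we may add fewer than $\lambda_i$ further points to it. All of our towers are built in this way.

\begin{definition}
Let $z \subseteq \tau$, and let $\eta \leq \tau^+$ be a limit ordinal. A tower \emph{settles on $z$ below $\eta$} if there is $\beta < \eta$ such that for every $\alpha < \eta$, we have $X_\alpha(i) \cap z \subseteq X_\beta(i)$ for all large $i$.
\end{definition}

If $\beta$ witnesses this, then so does every $\alpha$ with $\beta \leq \alpha < \eta$, and for such $\alpha$ we have $X_\alpha(i) \cap z = X_\beta(i) \cap z$ for all large $i$.

Given a tower, $z$, and $\eta$, let
\[ y_\alpha = \{ (i,x) \in \rho \times z : x \in X_\alpha(i) \}. \]
Call $v \subseteq \rho \times z$ \emph{bounded} if there are $\beta < \eta$ and $i < \rho$ such that $v \setminus y_\beta \subseteq i \times z$. Subsets of bounded sets are bounded. Clauses (1) and (2) respectively give:
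\begin{enumerate}[(B1)]
\item If some bounded set contains $y_\alpha$ for cofinally many $\alpha < \eta$, then the tower settles on $z$ below $\eta$.
\item Every limit $\beta < \eta$ has a club subset $C$ such that $\bigcup_{\alpha \in C} y_\alpha$ is bounded.
\end{enumerate}

The next lemma was proved for covering matrices by Lambie-Hanson and Stejskalov\'a \cite{lhs}; see also \cite[Section 2]{lh}. The use of club guessing goes back to Shelah's work on exact upper bounds.

\begin{lemma}
\label{top}
Every tower over $\tau$ settles below $\tau^+$ on every $z \subseteq \tau$ of size $<\tau$.
\end{lemma}

\begin{proof}
Suppose this fails for $z$. By (B1), for each bounded $v$ there is $\gamma(v) < \tau^+$ such that $y_\alpha \not\subseteq v$ whenever $\alpha \geq \gamma(v)$. Let $\nu = |z| + \rho$ and $\delta = \nu^{+3}$, so that $\delta < \tau$. Take the sets $E_s$ from (S1).

Build a continuous increasing sequence $\langle \alpha_\xi : \xi \leq \delta \rangle$ below $\tau^+$ as follows. Given $\alpha_\zeta$ for $\zeta \leq \xi$, let
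\[ v_{s,\xi} = \bigcup \{ y_{\alpha_\zeta} : \zeta \in E_s \mbox{ and } \zeta \leq \xi \}, \]
and choose $\alpha_{\xi+1} > \alpha_\xi$ above $\gamma(v_{s,\xi})$ for every $s$ such that $v_{s,\xi}$ is bounded.

Let $C \subseteq \alpha_\delta$ be given by (B2). The set $\{ \xi < \delta : \alpha_\xi \in C \}$ is a club in $\delta$, so it contains some $E_s$. For this $s$, every $v_{s,\xi}$ is bounded. If $\xi < \xi'$ are in $E_s$, then $y_{\alpha_{\xi'}}$ is contained in $v_{s,\xi'}$ but not in $v_{s,\xi}$. Thus $\langle v_{s,\xi} : \xi \in E_s \rangle$ is a strictly increasing chain of length $\nu^+$ of subsets of a set of size at most $\nu$, which is impossible. $\square$
\end{proof}

We also need towers to settle below ordinals of cofinality $\kappa$, on sets whose size may be the predecessor of $\kappa$. There is then no room for club guessing, and this is where (R) or (A) is used. Simultaneous reflection was applied to covering matrices in a similar way by Sharon and Viale \cite{sv}.

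\begin{lemma}
\label{middle}
Assume (R) or (A). Suppose $\rho < \kappa \leq \lambda_0$, and let $\langle w_\alpha : \alpha < \tau^+ \rangle$ be a sequence from $\mathcal{P}_\kappa(\tau)$. There are a tower over $\tau$ and a club $E \subseteq \tau^+$ such that:
\begin{enumerate}[(a)]
\item $w_\alpha \subseteq X_\alpha(i)$ for all $\alpha$ and $i$.
\item For every $\eta \in E$ of cofinality $\kappa$ and every $z \in \mathcal{P}_\kappa(\tau)$, the tower settles on $z$ below $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First assume (R), witnessed by $S$. Take any tower satisfying (a), and let $E = \tau^+$. Fix $\eta$ and $z$, and let $\langle \alpha_\xi : \xi < \kappa \rangle$ be continuous, increasing, and cofinal in $\eta$. For $p \in \rho \times z$, let
\[ S_p = \{ \xi \in S : p \in y_{\alpha_\xi} \}, \]
and let $v$ be the set of $p$ for which $S_p$ is stationary. Since $|\rho \times z| < \kappa$, the union of the nonstationary $S_p$ is nonstationary. Hence $y_{\alpha_\xi} \subseteq v$ for stationarily many $\xi$. By (B1), it suffices to show that $v$ is bounded.

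By (R), there is $\xi < \kappa$ of uncountable cofinality in which $S_p$ is stationary for every $p \in v$. Let $C \subseteq \alpha_\xi$ be given by (B2). Then $\{ \zeta < \xi : \alpha_\zeta \in C \}$ is a club in $\xi$, so it meets $S_p$ for every $p \in v$. Thus $v \subseteq \bigcup_{\alpha \in C} y_\alpha$, and $v$ is bounded.

Now assume (A), witnessed at $\tau$ by $\langle a_\alpha : \alpha < \tau^+ \rangle$ and $E$. Build a tower satisfying (a), with the following additional requirement: $X_\gamma(i) \subseteq X_\beta(i)$ whenever $\gamma \in a_\alpha \cap \beta$ for some $\alpha \in D_\beta(i)$ with $|a_\alpha| < \kappa$. This adds fewer than $\lambda_i$ points to $X_\beta(i)$.

Fix $\eta$ and $z$, and let $A \subseteq \eta$ be a cofinal set as in (A). If $\xi < \eta$, then $A \cap \xi = a_\alpha$ for some $\alpha < \eta$. Any $\beta < \eta$ above $\alpha$ and $\xi$ then witnesses that $\bigcup_{\gamma \in A \cap \xi} y_\gamma$ is bounded. Since $|\rho \times z| < \kappa = \cf(\eta)$, one of these sets equals $\bigcup_{\gamma \in A} y_\gamma$. So (B1) applies. $\square$
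\end{proof}

\section{Thin families}

\begin{definition}
A family of sets $\mathcal{K}$ is \emph{thin} if $|\{ K \cap z : K \in \mathcal{K} \}| < \kappa$ for every set $z$ of size $<\kappa$.
\end{definition}

We will construct thin cofinal subsets of $\mathcal{P}_{\nu^+}(\theta)$ for regular $\nu \geq \kappa$. These are relatives of the cofinal Kurepa families studied in \cite{todor}, although their members are much larger than the sets on which we count traces. As in \cite{kosz}, \cite{todor} and \cite{eskew}, the idea is to reduce each cardinal to smaller ones, and the trouble comes from singular cardinals of cofinality $<\kappa$. The following lemma handles all of them. Write $\ssup(y)$ for the least ordinal that contains $y$ as a subset.

\begin{lemma}
\label{sparse}
Assume (R) or (A). Let $\tau > \kappa$ be a cardinal with $u(\tau) \leq \tau^+$. There is a function $c_\tau$ on $\mathcal{P}_\kappa(\tau)$ such that:
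\begin{enumerate}[(a)]
\item $y \subseteq c_\tau(y) \subseteq \tau$ and $|c_\tau(y)| < \tau$.
\item For every $z \in \mathcal{P}_\kappa(\tau)$, the set $\{ c_\tau(y) : y \subseteq z \}$ has size $<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cf(\tau) \geq \kappa$, let $c_\tau(y) = \ssup(y)$. For $y \subseteq z$, this value is $\ssup$ of an initial segment of $z$, so (b) holds.

Suppose $\rho = \cf(\tau) < \kappa$. Let $\{ w_\alpha : \alpha < \tau^+ \}$ be cofinal in $\mathcal{P}_\kappa(\tau)$. Choose the $\lambda_i$ with $\lambda_0 \geq \kappa$, and take a tower and a club $E$ from Lemma~\ref{middle}. For $y \in \mathcal{P}_\kappa(\tau)$, let $\alpha(y)$ be the least $\alpha \in E$ such that $y \subseteq X_\alpha(i)$ for all large $i$. It exists because $y$ is contained in some $w_\alpha$. Let $c_\tau(y) = X_{\alpha(y)}(i)$ for the least $i$ such that this set contains $y$. Then (a) holds.

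Since $\rho < \kappa$, for (b) it suffices to show that $J = \{ \alpha(y) : y \subseteq z \}$ has size $<\kappa$. Otherwise, let $\eta$ be the supremum of the first $\kappa$ elements of $J$. Then $\eta \in E$ and $\cf(\eta) = \kappa$, so the tower settles on $z$ below $\eta$. We may take a witness $\beta$ that lies in $J$, and hence in $E$. Choose $y \subseteq z$ with $\beta < \alpha(y) < \eta$. For all large $i$,
\[ y \subseteq X_{\alpha(y)}(i) \cap z \subseteq X_\beta(i). \]
This contradicts the minimality of $\alpha(y)$. $\square$
\end{proof}

\begin{theorem}
\label{thin}
Assume one of (R), (A), (C). Let $\kappa \leq \nu < \theta$ be cardinals with $\nu$ regular, and suppose $u(\lambda) \leq \lambda^+$ for all cardinals $\lambda \leq \theta$. Then $\mathcal{P}_{\nu^+}(\theta)$ has a thin cofinal subset.
\end{theorem}

\begin{proof}
Let $\chi$ be a sufficiently large regular cardinal. For a parameter $P \in H_\chi$, let $\mathcal{N}(P)$ be the set of $N \prec H_\chi$ such that:
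\begin{enumerate}[(1)]
\item $|N| = \nu$ and $\nu \cup \{ \kappa, \nu, \theta, P \} \subseteq N$.
\item Every subset of $N$ of size $<\kappa$ is contained in an element of $N$ of size $<\kappa$.
\end{enumerate}
Since $\kappa \subseteq N$, every element of $N$ of size $<\kappa$ is a subset of $N$.

Every subset of $\theta$ of size $\leq \nu$ is contained in a member of $\mathcal{N}(P)$. To see this, note that $u(\nu) \leq \nu$ by Lemma~\ref{count}. So we can build a continuous chain $\langle N_\xi : \xi < \kappa \rangle$ of models satisfying (1), such that $N_0$ contains the given set and each $N_{\xi+1}$ includes a cofinal subset of $\mathcal{P}_\kappa(N_\xi)$. The union of the chain satisfies (2). It therefore suffices to find $P$ such that $\{ N \cap \theta : N \in \mathcal{N}(P) \}$ is thin.

Case 1: (C) holds, witnessed by $W$. Let $P = \mathcal{P}_\kappa(\theta) \cap W$, which is cofinal in $\mathcal{P}_\kappa(\theta)$. It is enough to count traces on sets $z \in P$. Let $N \in \mathcal{N}(P)$. By (2) and elementarity, there is $w \in P \cap N$ with $N \cap z \subseteq w$. Since $w \subseteq N$, we have $N \cap z = w \cap z \in W$. As $\kappa$ is inaccessible in $W$, there are fewer than $\kappa$ possibilities for this set.

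Case 2: (R) or (A) holds. For $y \in \mathcal{P}_\kappa(\theta)$ with $y \not\subseteq \nu$, let $\tau(y)$ be the least cardinal that contains $y$ as a subset. Then $\nu < \tau(y) \leq \theta$. Using Lemma~\ref{sparse}, put $c(y) = c_{\tau(y)}(y)$. For $z \in \mathcal{P}_\kappa(\theta)$, let
\[ B(z) = \{ c(y) : y \subseteq z \mbox{ and } y \not\subseteq \nu \}. \]
The cardinal $\tau(y)$ depends only on $\ssup(y)$, so it takes fewer than $\kappa$ values for $y \subseteq z$. By Lemma~\ref{sparse}(b) and the regularity of $\kappa$, we get $|B(z)| < \kappa$. For each $x \subseteq \theta$, fix a bijection $\pi_x : x \to |x|$. Let $P$ be the pair consisting of the functions $c$ and $x \mapsto \pi_x$.

The key point is that each $N \in \mathcal{N}(P)$ contains $c(y)$ as an element whenever $y \subseteq N$ is in the domain of $c$, even if $y \notin N$. Indeed, by (2) there is $w \in N \cap \mathcal{P}_\kappa(\theta)$ with $y \subseteq w$. Then $B(w)$ is an element of $N$ of size $<\kappa$, so $c(y) \in B(w) \subseteq N$.

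We now show by induction on cardinals $\tau \leq \theta$ that for every $z \in \mathcal{P}_\kappa(\tau)$, the set $\{ N \cap z : N \in \mathcal{N}(P) \}$ has size $<\kappa$. If $\tau \leq \nu$, its only member is $z$. Let $\tau > \nu$, and consider a trace $y = N \cap z$. If $y \subseteq \nu$, then $y = z \cap \nu$. Otherwise, let $x = c(y)$. Then $x \in B(z)$, and $y \subseteq x$, and $|x| < \tau(y) \leq \tau$. By the previous paragraph $x \in N$, so $\pi_x \in N$, and therefore
\[ y = \pi_x^{-1} \big[ N \cap \pi_x[z \cap x] \big]. \]
Thus $y$ is determined by $x$ together with the trace of $N$ on $\pi_x[z \cap x] \in \mathcal{P}_\kappa(|x|)$. There are fewer than $\kappa$ choices for $x$. For each of them, the induction hypothesis for $|x|$ leaves fewer than $\kappa$ choices for that trace. $\square$
\end{proof}

Thin cofinal families can be ruled out by instances of Chang's Conjecture, by the same argument as for Kurepa families.

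\begin{proposition}
\label{chang}
Suppose $\kappa = \sigma^+$, and $\cf(\tau) \leq \nu < \tau \leq \theta$, and $(\tau^+,\tau) \twoheadrightarrow (\sigma^+,\sigma)$. Then $\mathcal{P}_{\nu^+}(\theta)$ has no thin cofinal subset.
\end{proposition}

\begin{proof}
Intersecting with $\tau$, we may assume $\theta = \tau$. By the usual diagonalization, a cofinal subset of $\mathcal{P}_{\nu^+}(\tau)$ has more than $\tau$ members. Let $\langle K_\alpha : \alpha < \tau^+ \rangle$ list distinct members. Take $N \prec H_\chi$ containing this list, with $|N \cap \tau^+| = \sigma^+$ and $|N \cap \tau| = \sigma$. By elementarity, the sets $K_\alpha$ for $\alpha \in N \cap \tau^+$ have distinct traces on $N \cap \tau$. $\square$
\end{proof}

\section{Influence on cardinal arithmetic}

We now build the forest. Lambie-Hanson \cite{lh} used the eventual traces of a covering matrix as the levels of a narrow system. Such levels need not be closed under restriction, because an eventual trace is determined only up to finitely many coordinates. We close them under restriction by allowing arbitrary changes in finitely many coordinates. The result is thin because each coordinate is drawn from a thin family.

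\begin{theorem}
\label{forest}
Let $\mu > \kappa$ be a cardinal of cofinality $\omega$. Suppose that:
\begin{enumerate}[(a)]
\item $u(\lambda) \leq \lambda^+$ for all cardinals $\lambda < \mu$.
\item For all regular $\nu, \theta$ with $\kappa \leq \nu < \theta < \mu$, the set $\mathcal{P}_{\nu^+}(\theta)$ has a thin cofinal subset.
\end{enumerate}
Then there is a thin $(\kappa,\mu,2)$-forest $F$ such that if $F$ has a cofinal branch, then $u(\mu) \leq \mu^+$.
\end{theorem}

\begin{proof}
By (S2), fix an increasing sequence of regular cardinals $\langle \theta_k : k < \omega \rangle$, cofinal in $\mu$ with $\theta_0 \geq \kappa$, and a scale $\langle f_\alpha : \alpha < \mu^+ \rangle$ in $\prod_{k<\omega} \theta_{k+1}$. Towers over $\mu$ will be taken with respect to $\lambda_k = \theta_k^+$. ``Almost all'' means all but finitely many.

Let $\mathcal{K}_k$ be a thin cofinal subset of $\mathcal{P}_{\lambda_k}(\theta_{k+1})$. By cofinality, we can build a tower over $\mu$ such that
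\[ f_\alpha(k) \in X_\alpha(k) \in \mathcal{K}_k \quad \mbox{for all } \alpha < \mu^+ \mbox{ and } k < \omega. \]

Our forest will be on the set $I = \{ (k,\xi) : k < \omega,\ \xi < \theta_{k+1} \}$, which has size $\mu$. For $t \subseteq I$, write $t_k = \{ \xi : (k,\xi) \in t \}$. Given $z \in \mathcal{P}_\kappa(I)$, apply Lemma~\ref{top} to $\bigcup_k z_k$. We get $\beta(z) < \mu^+$ such that for every $\alpha \geq \beta(z)$,
\[ X_\alpha(k) \cap z_k = X_{\beta(z)}(k) \cap z_k \quad \mbox{for almost all } k. \]
Let $F_z$ be the set of $t \subseteq z$ such that:
\begin{enumerate}[(1)]
\item For every $k$, there is $K \in \mathcal{K}_k$ with $t_k = K \cap z_k$.
\item For almost all $k$, $t_k = X_{\beta(z)}(k) \cap z_k$.
\end{enumerate}
Clause (2) is unchanged if $\beta(z)$ is replaced by any larger ordinal below $\mu^+$.

Each $F_z$ is nonempty. Suppose $z \subseteq z'$, and fix $\alpha \geq \beta(z), \beta(z')$. Using $\alpha$ in clause (2) for both sets, we see that $t \cap z \in F_z$ whenever $t \in F_{z'}$. Conversely, given $t \in F_z$, choose $K_k \in \mathcal{K}_k$ with $t_k = K_k \cap z_k$, taking $K_k = X_\alpha(k)$ for almost all $k$. Setting $t'_k = K_k \cap z'_k$ defines $t' \in F_{z'}$ with $t' \cap z = t$. So $F$ is a forest. A member of $F_z$ is determined by a finite set of coordinates $k$ and, for each of them, a trace of $\mathcal{K}_k$ on $z_k$. Since $\kappa$ is regular and uncountable, $F$ is thin.

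Now suppose $b$ is a cofinal branch. For every $z \in \mathcal{P}_\kappa(I)$ and every $\alpha \geq \beta(z)$, we have
\[ b_k \cap z_k = X_\alpha(k) \cap z_k \quad \mbox{for almost all } k. \tag{$*$} \]
Given $\gamma < \mu^+$, apply $(*)$ with $z$ the graph of $f_\gamma$ and with $\alpha \geq \gamma, \beta(z)$. Since $f_\gamma(k) \in X_\gamma(k) \subseteq X_\alpha(k)$ for almost all $k$, we get $f_\gamma(k) \in b_k$ for almost all $k$. The functions $f_\gamma$ are cofinal in the product, so $b_k$ is unbounded in $\theta_{k+1}$ for almost all $k$.

For each such $k$, fix a bijection $h_k : b_k \to \theta_{k+1}$, and let $Y_\alpha(k) = h_k[X_\alpha(k) \cap b_k]$. For the remaining $k$, let $Y_\alpha(k) = \emptyset$. Then $Y_\alpha(k)$ is a subset of $\theta_{k+1}$ of size at most $\theta_k$, and we have:
\begin{enumerate}[($**$)]
\item If $v_k \in \mathcal{P}_\kappa(\theta_{k+1})$ for each $k$, then there is $\delta < \mu^+$ such that $v_k \subseteq Y_\delta(k)$ for almost all $k$.
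\end{enumerate}
This follows by applying $(*)$ to the set $z$ with $z_k = h_k^{-1}[v_k]$ where $h_k$ is defined, and $z_k = \emptyset$ elsewhere.

Statement $(**)$ lowers the size of a covering set by one step in almost every coordinate. We use a second tower to turn this into a single covering set of size $<\mu$. Build a tower $\langle Z_\alpha(k) : \alpha < \mu^+,\ k < \omega \rangle$ over $\mu$ with $\theta_k \subseteq Z_\alpha(k)$, so that $|Z_\alpha(k)| = \theta_k$. After stage $\alpha$, choose bijections $p_{\alpha,k} : \theta_{k+1} \to Z_\alpha(k+1)$. By bookkeeping, arrange that for all $\alpha, \delta < \mu^+$, there is $\gamma > \alpha$ such that
\[ p_{\alpha,k}[Y_\delta(k)] \subseteq Z_\gamma(k) \quad \mbox{for all } k. \]
This is possible because there are $\mu^+$ pairs $(\alpha,\delta)$, and the set on the left has size at most $\theta_k$.

Let $w \in \mathcal{P}_\kappa(\mu)$. By Lemma~\ref{top}, the second tower settles on $w$ below $\mu^+$, say with witness $\beta$. By $(**)$, there is $\delta$ such that $p_{\beta,k}^{-1}[w] \subseteq Y_\delta(k)$ for almost all $k$. Take $\gamma$ as above for the pair $(\beta,\delta)$. Then there is $k_0$ such that for all $k \geq k_0$,
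\[ w \cap Z_\beta(k+1) \subseteq w \cap Z_\gamma(k) \subseteq w \cap Z_\beta(k). \]
By induction, $w \cap Z_\beta(k) \subseteq Z_\beta(k_0)$ for all $k \geq k_0$. Since $\theta_k \subseteq Z_\beta(k)$ and $\sup_k \theta_k = \mu$, it follows that $w \subseteq Z_\beta(k_0)$.

So the sets $Z_\alpha(k)$ satisfy the hypothesis of Lemma~\ref{count}(b), and $u(\mu) \leq \mu^+$. $\square$
\end{proof}

\begin{remark}
The forest is coherent in the following sense. Any two of its nodes agree on their common domain outside finitely many columns $\{k\} \times \theta_{k+1}$.
\end{remark}

Singular cardinals of uncountable cofinality need no forest. The following is a standard version of Silver's argument, which we include for completeness.

\begin{lemma}
\label{silver}
Let $\mu > \kappa$ be singular of uncountable cofinality, and suppose $u(\lambda) \leq \lambda^+$ for all cardinals $\lambda < \mu$. Then $u(\mu) \leq \mu^+$.
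\end{lemma}

\begin{proof}
Take $\langle \mu_i : i < \rho \rangle$ as in (S3), with $\mu_0 \geq \kappa + \rho$, and a scale $\langle g_\alpha : \alpha < \mu^+ \rangle$ in $\prod_i \mu_i^+$. Let $\{ w_{i,\xi} : \xi < \mu_i^+ \}$ be cofinal in $\mathcal{P}_\kappa(\mu_i)$, and fix injections $d_{\alpha,i} : g_\alpha(i) \to \mu_i$. For $\alpha < \mu^+$ and $j < \rho$, let
\[ Q_{\alpha,j} = \bigcup \{ w_{i,\xi} : i < \rho,\ \xi < g_\alpha(i), \mbox{ and } d_{\alpha,i}(\xi) < \mu_j \}. \]
This set has size at most $\mu_j$.

Given $w \in \mathcal{P}_\kappa(\mu)$, choose $g(i) < \mu_i^+$ with $w \cap \mu_i \subseteq w_{i,g(i)}$. Let $g_\alpha$ eventually dominate $g$. For all large limit $i$, there is $j < i$ with $d_{\alpha,i}(g(i)) < \mu_j$. By Fodor's lemma, one $j$ works for unboundedly many $i$. Then $w \subseteq Q_{\alpha,j}$, so Lemma~\ref{count}(b) applies. $\square$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
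We show by induction that $u(\mu) \leq \mu^+$ for every cardinal $\mu$. This is trivial for $\mu < \kappa$, so let $\mu \geq \kappa$. If $\cf(\mu) \geq \kappa$, use Lemma~\ref{count}(a). If $\omega < \cf(\mu) < \kappa$, use Lemma~\ref{silver}. If $\cf(\mu) = \omega$, then the induction hypothesis and Theorem~\ref{thin} give the hypotheses of Theorem~\ref{forest}. The resulting forest has a cofinal branch by the strong tree property, so $u(\mu) \leq \mu^+$.

Now let $\lambda \geq \kappa$ be regular. Lemma~\ref{count}(a) gives $u(\lambda) \leq \lambda$, and the reverse inequality is clear. Hence $\lambda^{<\kappa} \leq u(\lambda) \cdot 2^{<\kappa} = \lambda \cdot 2^{<\kappa}$, and so equality holds. If $\mu > \kappa$ is a strong limit of countable cofinality, then $2^\mu = \mu^{\aleph_0} \leq (\mu^+)^{<\kappa} = \mu^+$. A singular strong limit of uncountable cofinality is the limit of a club of strong limits, so the remaining cases follow from Silver's theorem \cite[Chapter 8]{jech3}. $\square$
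\end{proof}

\begin{corollary}
Suppose $\omega_2$ has the strong tree property, and any $\aleph_1$ stationary subsets of $\omega_2 \cap \mathrm{cof}(\omega)$ reflect simultaneously. Then $\mu^{\cf(\mu)} = \mu^+$ for every singular $\mu$ with $2^{\cf(\mu)} < \mu$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $\kappa = \omega_2$. For every singular $\mu$, we get $\mu^{\aleph_0} \leq u(\mu^+) \cdot \aleph_1^{\aleph_0} = \mu^+ \cdot 2^{\aleph_0}$. This is SCH at cofinality $\omega$, which implies SCH in general by Silver's theorem \cite[Chapter 8]{jech3}. $\square$
\end{proof}

A second well-known question asks whether all regular cardinals above $\omega_1$ can have the strong tree property simultaneously; see \cite{chmnsu} and \cite{lh}. Theorem~\ref{main} restricts any such model at every cardinal.

\begin{corollary}
Suppose $\mu$ is a singular strong limit cardinal and $\mu^{++}$ has the tree property. Then (R), (A) and (C) all fail at every regular $\kappa$ with $\omega_2 \leq \kappa < \mu$ that has the strong tree property. In particular, if every regular cardinal above $\omega_1$ has the strong tree property, then all three conditions fail at each of them.
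\end{corollary}

\begin{proof}
Otherwise $2^\mu = \mu^+$ by Theorem~\ref{main}. Specker's theorem \cite{specker} then gives a $\mu^{++}$-Aronszajn tree. $\square$
\end{proof}

\begin{remark}
Thus a model with the strong tree property everywhere cannot be a $\kappa$-c.c.\ extension of any model in which $\kappa$ is inaccessible, for any $\kappa \geq \omega_2$. This holds whatever forcing was done above $\kappa$ beforehand. For the same reason, collapsing an inaccessible $\kappa$ by a Mitchell-style forcing, over any ground model, never produces the strong tree property at $\kappa$ together with a failure of SCH at a strong limit above $\kappa$.
\end{remark}

The side conditions entered the proof only through Theorem~\ref{thin}. By Proposition~\ref{chang}, removing them from that theorem for $\kappa = \omega_2$ would require refuting $(\aleph_{\omega+1},\aleph_\omega) \twoheadrightarrow (\aleph_2,\aleph_1)$ from the strong tree property, at least when $u(\aleph_\omega) = \aleph_{\omega+1}$. Sharon and Viale \cite{sv} refuted this instance of Chang's Conjecture from Martin's Maximum.

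\begin{question}
Suppose $\kappa$ is the successor of a regular cardinal and has the strong tree property. Must $\mathcal{P}_{\nu^+}(\theta)$ have a thin cofinal subset whenever $\kappa \leq \nu < \theta$ are regular and $u(\lambda) \leq \lambda^+$ for all $\lambda \leq \theta$?
\end{question}

A positive answer for even one such $\kappa$ would show that the strong tree property cannot hold at all regular cardinals above $\omega_1$.

\end{document}
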